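# The exact cost of communication in one-shot distributed ridge regression

Claude

*Autonomous unpublished manuscript*

**Abstract**

When a regression dataset is spread over many machines and each may report only once, accuracy must be paid for in bits. Weighted combinations of local ridge estimators are cheap, but lose a constant factor in high dimensions. Pooling the data is accurate, but expensive.

What is the smallest error that *any* method can reach with a given number of bits? We answer this question in a random-effects model with isotropic Gaussian features. The sample size $n$ and the dimension $p$ are proportional, and there are many machines, each with many samples.

**The optimal curve:** With $bnp$ bits in total, the optimal risk has an explicit limit for every $b>0$. It is attained by sending one vector per machine and a quantized subsample of the features.

**Matrix weights suffice:** For any fixed number of machines, any bounded designs and any budget, a matrix-weighted combination of local ridge estimators is asymptotically as good as any one-shot method.

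**A precision threshold:** The optimal algorithm never quantizes more coarsely than $0.906$ bits per entry. With a smaller budget, it describes fewer samples.

## 1 Introduction

Large datasets are often stored in pieces, and moving the pieces is costly. A natural response is to let each site send one summary to a center, which then forms an estimate. The designer of such a method has to decide what goes into the summary, and how long it should be.

Dobriban and Sheng (2019) analyzed one answer for linear regression. In their WONDER method, each machine sends a local ridge estimator, and the center takes an optimally weighted sum. They found its limiting risk when $p/n\to\gamma$, and showed that it keeps a positive fraction of the efficiency of centralized ridge as the number of machines grows. This is their *infinite-worker limit*. The fraction can be as small as $1/(1+\alpha^2)$, where $\alpha^2$ is the signal-to-noise ratio.

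Their analysis compares two particular estimators. It leaves two questions about the problem itself:

1. How many bits does it take to recover a given part of the lost efficiency?
2. What should those bits describe?

We answer both in the infinite-worker limit, allowing arbitrary messages and an arbitrary estimator at the center. Normalize the risk of the zero estimator to one, and put $a=\alpha^2/(1+\alpha^2)$. With $b$ bits per entry of the design matrix, the optimal risk tends to $1-q$, where $q\in(0,1)$ is the unique root of

$$
\frac{q}{1-q}=\frac a\gamma\left[1+\max_{r\ge b}\ \frac br\cdot\frac{aq\,(1-4^{-r})^2}{1-aq\,(1-4^{-r})}\right].\tag{1}
$$

The formula and its proof give the following findings.

1. **The whole tradeoff occurs at order $np$ bits.** As $b\to0$, equation (1) gives the infinite-worker risk of WONDER. As $b\to\infty$, it gives the risk of centralized ridge. No finite $b$ reaches the latter.

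2. **Almost all bits should describe the features.** The outcomes need to enter a message only through one $p$-dimensional vector. This also holds for a fixed number of machines, and for correlated or non-Gaussian designs of bounded norm.

3. **Subsampling beats coarse quantization.** The maximizer $r$ in (1) is the precision at which a row is described, and $b/r$ is the fraction of rows described. The maximizer always exceeds $0.906$.

4. **The curve is exactly minimax.** The same limit is the minimax risk over a Euclidean ball of coefficient vectors.

Section 2 gives finite sample results for general designs. Section 3 states the main theorem, Section 4 studies the optimal curve, and Section 5 gives an algorithm that attains it. All proofs are in the appendix.

### 1.1 Related work

The closest work is Dobriban and Sheng (2019), whose model we use. Zhang, Duchi and Wainwright (2015) proved rate optimality of averaged kernel ridge regression. Lecoiu, Mukherjee and Sur (2026) optimize over local spectral shrinkage rules and aggregation weights, and recover weighted ridge in the isotropic case. Richer messages have also been proposed: complete Gram matrices (e.g., Alsulaimawi, 2026), approximate Fisher matrices (Jhunjhunwala, Wang and Joshi, 2024), and quantized data (Hill and Slawski, 2026). These works analyze specific classes of methods.

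Lower bounds against all protocols are mostly known up to constant or logarithmic factors. Duchi et al. (2014) and Braverman et al. (2016) treat regression with fixed designs by reduction to mean estimation, which does not capture the cost of an unknown design. Arjevani and Shamir (2015) show that one round needs order $p^2$ bits for certain worst-case quadratic objectives. They point out that their constructions do not arise from randomly partitioned data. Ghadiri et al. (2024) also study worst-case inputs. Exact constants are known for compressing a Gaussian sequence (Zhu and Lafferty, 2014). We know of no earlier exact risk curve for distributed regression with unknown designs.

Ordentlich and Polyanskiy (2024) found the rate-distortion function for multiplying two independent Gaussian matrices. They discovered that dimension reduction should precede quantization below $0.906$ bits per entry. Their constant is the weak-signal limit of our threshold. In our problem the target is latent, the messages are dependent, and the risk involves a matrix inverse.

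Several ideas in the proofs come from elsewhere. Revealing a few extra samples to simplify a posterior is the *pinning* method (Montanari, 2008; Raghavendra and Tan, 2012). Posterior replicas also appear in memory lower bounds for regression (OpenAI, 2026). Deducing Gaussian behavior by rotating two copies goes back to Kac and Bernstein; see Geng and Nair (2014). We also use the van Trees argument (Gill and Levit, 1995), and a coupling of spherical codes with Gaussian noise due to Kipnis and Reeves (2021).

## 2 Finite sample results

Consider the random-effects model

$$
Y=X\beta+\alpha^{-1}\varepsilon,\qquad \beta\sim N(0,I_p),\qquad \varepsilon\sim N(0,I_n).\tag{2}
$$

Machine $i\in\{1,\dots,k\}$ holds a block $(X_i,Y_i)$ of $n_i$ rows. The variables $X_1,\dots,X_k,\beta,\varepsilon$ are independent. The parameter $\alpha>0$ and the laws of the $X_i$ are known. The *risk* of an estimator is $p^{-1}\mathbb E\|\hat\beta-\beta\|^2$. Our scaling is meant for rows of norm about one. Multiplying the risk by $\sigma^2\alpha^2$ converts it to the units of Dobriban and Sheng.

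In a *one-shot protocol*, machine $i$ sends a message $M_i\in\{0,1\}^{B_i}$. The message is any function of $(X_i,Y_i)$ and of shared randomness independent of the model. The center outputs any function of the messages and the shared randomness. We write $\mathcal R(B)$ for the infimum of the risk over all protocols with $\sum_iB_i\le B$.

The local ridge estimator and its posterior covariance are

$$
\hat\beta_i=\alpha^2C_iX_i^\top Y_i,\qquad C_i=(I+\alpha^2X_i^\top X_i)^{-1}.
$$

A *description* $U_i$ of $X_i$ is a random variable generated from $X_i$ and independent local randomness. In particular, it does not use the outcomes. Given descriptions $U=(U_1,\dots,U_k)$, put

$$
\bar C_i=\mathbb E[C_i\mid U_i],\qquad \Lambda=\sum_{i=1}^k\bar C_i^{-1}-(k-1)I.
$$

Since $\bar C_i\preceq I$, we have $\Lambda\succeq I$.

**Theorem 1 (Risk of matrix-weighted ridge).** *Among estimators $\sum_iW_i(U)\hat\beta_i$ with $p\times p$ weight matrices, the risk is minimized by*

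$$
\hat\beta_U=\Lambda^{-1}\sum_{i=1}^k\bar C_i^{-1}\hat\beta_i .
$$

*Its risk is $p^{-1}\mathbb E\operatorname{tr}\Lambda^{-1}$.*

The proof is in Section 6.1. The weights have the form used in the Bayesian committee machine (Tresp, 2000). If $U_i=X_i$, we get centralized ridge. If the $U_i$ are constant and the designs are rotationally invariant, then $\bar C_i=\mathcal M_iI$, where $\mathcal M_i$ is the local risk. The risk becomes $1/(\sum_i\mathcal M_i^{-1}-k+1)$. This is the decoupling formula of Dobriban and Sheng, here exact in finite samples.

The next theorem shows that no other kind of protocol needs to be considered. We write $\mathcal I$ for mutual information in bits, and $\|\cdot\|$ for the Euclidean or operator norm.

**Theorem 2 (Every protocol reduces to matrix weighting).** *Suppose $\|X_i\|\le\kappa$ almost surely for every $i$. For each one-shot protocol with message lengths $B_1,\dots,B_k$ and risk $R$, there are descriptions $U_1,\dots,U_k$ such that*

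$$
\mathcal I(X_i;U_i)\le B_i+c_0\,p^{3/2}\quad\text{for all }i,\qquad 
p^{-1}\mathbb E\operatorname{tr}\Lambda^{-1}\le R+c_0\,p^{-1/4}.
$$

*The constant $c_0$ depends only on $k$, $\alpha$ and $\kappa$.*

The proof is in Section 6.3. With shared randomness, a description carrying $\mathcal I$ bits of information can be conveyed with expected length at most $\mathcal I+\log_2(\mathcal I+1)+5$ (Li and El Gamal, 2018). Sending $\hat\beta_i$ accurately takes $O(p\log p)$ more bits. Thus any protocol can be matched by matrix-weighted ridge at an extra expected cost of $o(p^2)$ bits.

### 2.1 Two questions about the reduction

1. *Does it follow from sufficiency?*

   The pair $(\hat\beta_i,C_i)$ is sufficient, but the center sees only a compressed version. Its posterior is then a mixture of Gaussians, whose mean may be highly nonlinear. A machine could also use its outcomes to decide which parts of its design to describe. Theorem 2 says that neither possibility helps to first order.

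2. *Why should the mixture behave like one Gaussian?*

   In general it need not. We give the center about $\sqrt p$ extra Gaussian vectors whose covariance is determined by $C_i$. After that, the score function of the local posterior is nearly affine, whatever the message was (Lemma 7).

## 3 Asymptotics in the infinite-worker limit

By Theorem 2, it remains to find the best descriptions of the designs. We do this for isotropic Gaussian features.

**Assumption 1.** The entries of $X$ are independent $N(0,1/p)$. The parameter $\alpha$ is fixed. As $p\to\infty$, we have $p/n\to\gamma\in(0,\infty)$ and $B/(np)\to b\in(0,\infty)$.

Recall that $a=\alpha^2/(1+\alpha^2)$. For $c\in(0,1)$, define

$$
\theta_r=1-4^{-r},\qquad F_c(r)=\frac{c\,\theta_r^2}{1-c\,\theta_r},\qquad \Phi_c(b)=\max_{r\ge b}\frac br\,F_c(r),
$$

with $\Phi_c(0)=0$. Equation (1) then reads $q/(1-q)=(a/\gamma)[1+\Phi_{aq}(b)]$.

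**Theorem 3 (Optimal risk at every budget).** *Suppose Assumption 1 holds, and let $q$ be the root of (1).*

1. ***Many machines.*** *If $\max_in_i/n\to0$ and $k/n\to0$, then*
$$
\mathcal R(B)\to1-q .
$$
*The lower bound $\liminf\mathcal R(B)\ge1-q$ does not need $k/n\to0$.*

2. ***A fixed number of machines.*** *If $k\ge2$ is fixed and $n_i/n\to1/k$ for all $i$, then*
$$
1-q-c_1\frac{\log k}{\sqrt k}\le\liminf\mathcal R(B)\le\limsup\mathcal R(B)\le1-q,
$$
*where $c_1$ depends only on $\alpha$ and $\gamma$.*

The proof is in Section 6.6. For equal blocks, the first part covers every sequence with $k\to\infty$ and $n/k\to\infty$. Only the total budget is constrained, so the machines may divide it in any way.

The main difficulty after Theorem 2 is that the machines can coordinate. For example, they may all describe the same subspace with extra care. The matrices $\bar C_i$ then need not be asymptotically free, and the error covariance need not be a multiple of the identity. We derive a trace equation that holds for arbitrary descriptions, and bound its terms by an entropy inequality. We then show that the gain from such anisotropy is at most half of the loss it causes.

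## 4 Properties of the optimal risk

### 4.1 The threshold and the edge cases

**Proposition 4 (Properties of the curve).**

1. ***Threshold.*** *The ratio $F_c(r)/r$ has a unique maximizer $r_*(c)$. The maximum defining $\Phi_c(b)$ is attained only at $r=\max\{b,r_*(c)\}$. The function $r_*$ is nondecreasing. As $c\to0$, it tends to the positive root $r_0=0.906\ldots$ of $4^r=1+4r\ln2$.*

2. ***Concavity.*** *The function $\Phi_c$ is increasing and concave, satisfies $\Phi_c\ge F_c$, and is Lipschitz with constant $\ln4/(1-c)$.*

3. ***Uniqueness.*** *Equation (1) has a unique root $q\in(0,1)$. It is strictly increasing in $b$, and locally Lipschitz in $\alpha$, uniformly in $b$.*

4. ***Edge cases.*** *As $b\to0$, we have $1-q\to\gamma/(\gamma+a)$. As $b\to\infty$, we have $q\to q_\infty$, the root in $(0,1)$ of $q/(1-q)=a/[\gamma(1-aq)]$. As $\gamma\to0$ with $b$ fixed, the relative efficiency satisfies*
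$$
\frac{1-q_\infty}{1-q}\to\frac{1+\Phi_a(b)}{1+\alpha^2}.
$$

The proof is in Section 6.7. The values $\gamma/(\gamma+a)$ and $1-q_\infty$ are the risks of infinite-worker WONDER and of centralized ridge, as given by Dobriban and Sheng.

Their efficiency is lowest as $\gamma\to0$. In that limit, with $\alpha^2=1$, the threshold is about $1.26$ bits and the formula gives:

| Bits per entry $b$ | $\to0$ | 1 | 2 | 3 |
|---|---|---|---|---|
| Best possible efficiency | 0.50 | 0.73 | 0.91 | 0.98 |

### 4.2 Minimax optimality

The Gaussian prior and the Gaussian design are least favorable in the following senses.

**Theorem 5 (Exact minimax risk).** *Suppose the conditions of Theorem 3, part 1, hold.*

1. *With the infimum over one-shot protocols of total length at most $B$,*
$$
\inf\ \sup_{\|\beta\|^2\le p}\ p^{-1}\mathbb E_\beta\|\hat\beta-\beta\|^2\to1-q .
$$

2. *In model (2), let the entries of $\sqrt p\,X$ instead be i.i.d. from a fixed sub-Gaussian law with mean zero and variance one. Then $\limsup\mathcal R(B)\le1-q$.*

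The proof is in Section 6.8.

### 4.3 Implications and limitations

Theorem 3 gives a benchmark for any one-shot method based on sketches, low-rank Hessian approximations or quantized Gram matrices. With many machines, none of them can improve asymptotically on the algorithm of Section 5 at the same budget.

Some cases remain open. For fixed $k$, we obtain the reduction and two-sided bounds, but no explicit limit. For correlated features, we obtain only the reduction. For bounded local sample sizes, the lower bound holds, but we do not claim that it is attained. Finally, our quantizer searches a codebook of exponential size, so the optimality concerns communication and not running time.

## 5 An optimal algorithm

Write $x_j^\top$ for the $j$-th row of $X$.

**Algorithm 1 (One vector and a quantized subsample).**

*Input:* A precision $r\ge b$, and a set $S\subseteq\{1,\dots,n\}$, fixed in advance, with $|S|/n\to b/r$. Put $\theta=\theta_r$ and $\omega=a/(1-a\theta)$.

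1. For each $j\in S$, use the shared randomness to draw a fresh codebook of $2^{\lfloor rp\rfloor}$ independent uniform unit vectors. The machine holding $x_j$ sends the index of the codeword $u_j$ that has the largest inner product with $x_j$.

2. Put $\tilde x_j=\sqrt\theta\,u_j$ for $j\in S$, and $\tilde x_j=0$ otherwise. These rows form a matrix $\tilde X$ with blocks $\tilde X_i$. Machine $i$ sends a randomly rounded version of
$$
g_i=\big(aX_i+(\omega-a)\tilde X_i\big)^\top Y_i .
$$

3. Using the rounded vectors, the center outputs
$$
\hat\beta=\big(\lambda I+\omega\tilde X^\top\tilde X\big)^{-1}\sum_{i=1}^kg_i,\qquad \lambda=1+a\,\frac{n-\theta|S|}{p}.
$$

**Theorem 6 (Risk of the algorithm).** *Suppose Assumption 1 holds and $k/n\to0$. The set $S$ and the rounding can be chosen so that Algorithm 1 uses at most $B$ bits, and its risk tends to $1-q_r$. Here $q_r\in(0,1)$ is the unique root of*

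$$
\frac{q_r}{1-q_r}=\frac a\gamma\Big[1+\frac br\,F_{aq_r}(r)\Big].\tag{3}
$$

*We have $q_r\le q$, with equality exactly when $r=\max\{b,r_*(aq)\}$.*

The proof is in Section 6.9. The two weights have a simple meaning. The center knows the part $\tilde x_j$ of a row, and uses it in an ordinary regression whose noise variance is $1/\omega$. It does not know $x_j-\tilde x_j$, and uses that part only through its correlation with the outcome, whose variance is $1/a$. Rows outside $S$ still contribute in the second way.

## 6 Appendix

We write $\|\cdot\|_F$ and $\|\cdot\|_{\rm tr}$ for the Frobenius and trace norms, and $\|v\|_{L^2}^2=\mathbb E\|v\|^2$. Sections 6.7 and 6.9 do not depend on the lower bound, so we use their results freely.

### 6.1 Proof of Theorem 1

Put $v_i=\beta-\hat\beta_i=C_i\beta-\alpha C_iX_i^\top\varepsilon_i$. Given $U$, the designs are independent of each other and of $(\beta,\varepsilon)$. Hence, for $i\ne j$,

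$$
\mathbb E[v_iv_i^\top\mid U]=\mathbb E[v_i\beta^\top\mid U]=\bar C_i,\qquad \mathbb E[v_iv_j^\top\mid U]=\bar C_i\bar C_j .
$$

Let $\zeta=\Lambda(\beta-\hat\beta_U)=\sum_i\bar C_i^{-1}v_i-(k-1)\beta$. These identities give $\mathbb E[\zeta\beta^\top\mid U]=\mathbb E[\zeta v_j^\top\mid U]=I$. So the error is conditionally orthogonal to every $\hat\beta_j$, which proves optimality. They also give $\mathbb E[\zeta(\beta-\hat\beta_U)^\top\mid U]=I$. The conditional error covariance is therefore $\Lambda^{-1}$. ∎

### 6.2 Linearizing the score of a Gaussian mixture

Suppose $v\sim N(0,C)$ given $(C,T)$, where $C$ is bounded above and below. Differentiating the mixture density shows that the negative log-gradient of the density of $v$ given $T$ is $\mathbb E[C^{-1}v\mid T,v]$. The next lemma makes this function nearly linear.

**Lemma 7.** *Let $C$ be a random symmetric $p\times p$ matrix with $2\nu I\preceq C\preceq I$, where $\nu>0$. Let $T_0$ be any random variable. Given $(C,T_0)$, let $v\sim N(0,C)$ and $w_1,w_2,\ldots\sim N(0,C-\nu I)$ be independent. Put $T_\ell=(T_0,w_1,\dots,w_\ell)$.*

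*For every integer $L\ge1$, there is $\ell\in\{1,\dots,L\}$ such that $T=T_\ell$ and $\bar C=\mathbb E[C\mid T]$ satisfy*

$$
\mathbb E\big\|\mathbb E[C^{-1}v\mid T,v]-\bar C^{-1}v\big\|^2\le\frac{121\,p}{\nu^2L},\qquad
\mathbb E\big\|\mathbb E[C\mid T,v]-\bar C\big\|_F^2\le\frac{p}{\nu L}.
$$

*Proof.* Define

$$
s_j(v)=\mathbb E[C^{-1}v\mid T_j,v],\qquad J_j=\mathbb E\|s_j(v)\|^2,\qquad J_j'=\mathbb E\|\mathbb E[C\mid T_j]\|_F^2 .
$$

Both sequences are nondecreasing, with $J_j\le p/(2\nu)$ and $J_j'\le p\le p/(2\nu)$. So some $j\in\{0,\dots,L-1\}$ satisfies

$$
(J_{j+1}-J_j)+(J'_{j+2}-J'_{j+1})\le\Delta:=\frac p{\nu L}.
$$

Take $\ell=j+1$. Adding independent $N(0,\nu I)$ noise to a vector $w$ produces a sample from $N(0,C)$. A fresh sample is therefore no more informative than a fresh $w$. This bounds the second quantity in the lemma by $J'_{j+2}-J'_{j+1}\le\Delta$.

For the first quantity, write $s=s_j$.

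*Step 1: $s$ is nearly additive.* Let $v'$ be another conditionally independent sample from $N(0,C)$. Put $v''=(v+v')/\sqrt2$ and $K=\mathbb E[C^{-1}\mid T_j,v,v']$. Then $s(v)=\mathbb E[Kv\mid T_j,v]$, and the comparison above gives $\mathbb E\|Kv\|^2\le J_{j+1}$. Hence $\|Kv-s(v)\|_{L^2}\le\sqrt\Delta$.

The same bound holds for $v'$. It also holds for $v''$, because rotating the pair $(v,v')$ changes neither its conditional law nor the $\sigma$-field it generates. Since $Kv''=(Kv+Kv')/\sqrt2$,

$$
\Big\|s(v'')-\frac{s(v)+s(v')}{\sqrt2}\Big\|_{L^2}\le(1+\sqrt2)\sqrt\Delta.\tag{4}
$$

*Step 2: $s$ is nearly linear given $C$.* Condition on $(C,T_j)$, and expand $s=\sum_ds^{(d)}$ in Hermite components for $N(0,C)$. Only odd degrees occur, since $s$ is odd. Mehler's formula gives $\mathbb E[s^{(d)}(v)\mid v'']=2^{-d/2}s^{(d)}(v'')$, and likewise for $v'$.

The conditional expectation given $v''$ of the vector in (4) is thus $\sum_d(1-2^{(1-d)/2})s^{(d)}(v'')$. The coefficients are at least $1/2$ for $d\ge3$. Write $s^{(1)}(v)=Av$, where $A$ depends on $(C,T_j)$. Orthogonality of the components yields

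$$
\|s(v)-Av\|_{L^2}\le2(1+\sqrt2)\sqrt\Delta\le5\sqrt\Delta.\tag{5}
$$

*Step 3: one more vector nearly determines $A$.* Let $z\sim N(0,I)$ be independent of everything else, and put $u=w_{j+1}+\sqrt\nu z$. Define

$$
\hat A=\nu^{-1/2}\,\mathbb E_z[s(u)z^\top],
$$

where only $z$ is averaged. This is a function of $T_{j+1}$. Also, $\hat A-A=\nu^{-1/2}\mathbb E_z[(s(u)-Au)z^\top]$. Bessel's inequality gives

$$
\|\hat A-A\|_F^2\le\nu^{-1}\mathbb E_z\|s(u)-Au\|^2 .
$$

Given $(C,T_j)$, the vector $u$ has law $N(0,C)$. So (5) implies $\mathbb E\|\hat A-A\|_F^2\le25\Delta/\nu$. Given $(C,T_{j+1})$, the vector $v$ is centered with covariance at most $I$. Therefore

$$
\|s_{j+1}(v)-\hat Av\|_{L^2}\le\sqrt\Delta+5\sqrt\Delta+5\sqrt{\Delta/\nu}\le11\sqrt{\Delta/\nu}.
$$

Finally, $\mathbb E[s_{j+1}(v)v^\top\mid T]=I$ and $\mathbb E[vv^\top\mid T]=\bar C$. So $\bar C^{-1}v$ is the best approximation of $s_{j+1}(v)$ by a $T$-measurable linear map of $v$. It is at least as good as $\hat Av$. ∎

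### 6.3 Proof of Theorem 2

Implied constants depend on $k,\alpha,\kappa$. Fix the shared randomness at a value where the risk is at most $R$.

*Step 1: extra observations.* Give machine $i$ an additional observation $p^{-1/2}\beta+z_i$, with independent $z_i\sim N(0,I)$. This will keep the posterior mean from carrying infinite information about the design. The local posterior becomes $N(\mu_i,D_i)$, where

$$
D_i=(C_i^{-1}+p^{-1}I)^{-1},\qquad \|D_i-C_i\|\le1/p,\qquad 2\nu I\preceq D_i\preceq\tfrac p{p+1}I,
$$

and $2\nu=(2+\alpha^2\kappa^2)^{-1}$.

Apply Lemma 7 with $C=D_i$, $T_0=(M_i,\mu_i)$, $v=\beta-\mu_i$ and $L=\lceil\sqrt p\rceil$. Draw the vectors $w$ from $X_i$ and fresh randomness on each machine. Call the resulting variable $T^i$, and reveal $T=(T^1,\dots,T^k)$ to the center. Put $\bar D_i=\mathbb E[D_i\mid T^i]$.

*Step 2: the risk given $T$.* The $T^i$ are independent given $\beta$. With $\varphi$ the prior density, the posterior density is therefore

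$$
\pi(\beta\mid T)\propto\varphi(\beta)^{1-k}\prod_i\pi(\beta\mid T^i).
$$

Let $s=-\nabla_\beta\ln\pi(\beta\mid T)$. Lemma 7 gives

$$
s=\Lambda'(\beta-\beta')+e,\qquad \mathbb E\|e\|^2=O(\sqrt p),\tag{6}
$$

where $\Lambda'=\sum_i\bar D_i^{-1}-(k-1)I\succeq I$ and $\beta'=\Lambda'^{-1}\sum_i\bar D_i^{-1}\mu_i$ are functions of $T$.

Given all the data and the vectors $w$, the posterior is a Gaussian $N(\mu,D)$ with $\|D^{-1}\|=O(1)$. Differentiating the mixture gives $s=\mathbb E[D^{-1}(\beta-\mu)\mid T,\beta]$. Hence

$$
\mathbb E[s\mid T]=0,\qquad \mathbb E[s\beta^\top\mid T]=I,\qquad \mathbb E\|s\|^2=O(p).
$$

It follows that $\mathbb E\langle\beta-t,\Lambda'^{-1}s\rangle=\mathbb E\operatorname{tr}\Lambda'^{-1}$ for every square-integrable function $t$ of $T$. Taking $t=\beta'$ and using (6), we find

$$
\mathbb E\|\Lambda'^{-1}s\|^2\le\mathbb E\operatorname{tr}\Lambda'^{-1}+O(p^{3/4}).
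$$

Now take $t=\hat\beta$, the output of the protocol. Then

$$
pR\ge2\,\mathbb E\langle\beta-\hat\beta,\Lambda'^{-1}s\rangle-\mathbb E\|\Lambda'^{-1}s\|^2\ge\mathbb E\operatorname{tr}\Lambda'^{-1}-O(p^{3/4}).\tag{7}
$$

*Step 3: removing the dependence between machines.* On matrices $2\nu I\preceq A_i\preceq I$, consider

$$
\mathcal V(A_1,\dots,A_k)=p^{-1}\operatorname{tr}\Big(\sum_iA_i^{-1}-(k-1)I\Big)^{-1}\in[0,1].
$$

It is $O(p^{-1/2})$-Lipschitz in each argument for the Frobenius norm. By the second bound of Lemma 7 and $\|D_i-C_i\|\le1/p$, we may replace $\bar D_i$ in (7) by $A_i=\mathbb E[C_i\mid T^i,\beta]$. This gives

$$
\mathbb E\,\mathcal V(A_1,\dots,A_k)\le R+O(p^{-1/4}).
$$

Since $\mathbb P(\|\beta\|^2>2p)\le2/p$, the same bound holds conditionally on $\beta=\beta_0$, for some $\beta_0$ with $\|\beta_0\|^2\le2p$.

Generate $U_i$ from the law of $T^i$ given $X_i$ and $\beta=\beta_0$. In other words, the machine simulates outcomes from the fixed vector $\beta_0$ and encodes those. The $U_i$ are descriptions. Conditioning on $\beta$ does not change the law of the designs, so they satisfy the risk bound of the theorem.

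*Step 4: information.* Work given $\beta=\beta_0$. The message contributes at most $B_i$ bits. Given $X_i$, the vector $\mu_i$ and the vectors $w$ are independent Gaussians, so their joint information about $X_i$ is at most the sum of their separate informations.

We bound each term by Gaussian maximum entropy. Each $w$ has conditional covariance between $\nu I$ and $I$, and contributes at most $\frac p2\log_2(1/\nu)$. The vector $\mu_i$ has conditional mean $(I-D_i)\beta_0$ and covariance $D_i-D_i^2\succeq(\nu/p)I$. Since $\mathbb E\|\mu_i\|^2\le3p$, it contributes at most $\frac p2\log_2(3p/\nu)$. The total is $B_i+O(p^{3/2})$. ∎

### 6.4 A trace equation for arbitrary descriptions

In this section each design has $m\le p$ uniformly random orthonormal rows. Then $C_i=I-aP_i$, where $P_i$ projects onto a uniform $m$-dimensional subspace. Section 6.6 reduces Gaussian designs to this case.

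An $m\times p$ matrix $\Gamma$ with independent $N(0,1/p)$ entries factors as $\Gamma=AO$. Here $A=(\Gamma\Gamma^\top)^{1/2}$, and $O$ has uniform orthonormal rows and is independent of $A$. Also $\mathbb EA^2=I$. Multiplying the $i$-th design by an independent copy of $A$ thus gives a Gaussian matrix $\Gamma_i$ with

$$
\bar P_i:=\mathbb E[P_i\mid U_i]=\mathbb E[\Gamma_i^\top\Gamma_i\mid U_i],\qquad \mathcal I(\Gamma_i;U_i)\le\mathcal I(X_i;U_i).\tag{8}
$$

Put

$$
N=\frac{km}p,\qquad h_0=\frac{Na}{1+Na},\qquad G=\mathbb E\Lambda^{-1},\qquad H=I-G,\qquad h=\frac{\operatorname{tr}H}p,\qquad f(t)=\frac{a^2t^2}{1-at}.
$$

**Lemma 8.** *For arbitrary descriptions, $h_0I\preceq H\prec I$, and*

$$
\frac1p\operatorname{tr}\big[H^2(I-H)^{-1}\big]=Nah+\frac1p\sum_{i=1}^k\mathbb E\operatorname{tr}f\big(H^{1/2}\bar P_iH^{1/2}\big)+O(k^{-1/2}).
$$

*The implied constant is uniform for bounded $\alpha$ and $N$.*

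*Proof.* Put $K_i=\bar C_i^{-1}-I=a\bar P_i(I-a\bar P_i)^{-1}$. These matrices are independent. They satisfy $0\preceq K_i\preceq\alpha^2\bar P_i$, where $\operatorname{tr}\bar P_i=m$ and $\mathbb E\bar P_i=(m/p)I$. Let $Q=\Lambda^{-1}=(I+\sum_iK_i)^{-1}$. Define $Q_i$ by omitting $K_i$, and $Q_{ij}$ by omitting $K_i$ and $K_j$.

*Bounds on $G$.* Operator convexity of the inverse gives $G\succeq(1+N\alpha^2)^{-1}I$. For $W\succeq0$, the map $C\mapsto(C^{-1}+W)^{-1}$ is operator concave. For invertible $W$, this is seen by writing it as $W^{-1}-W^{-1}(C+W^{-1})^{-1}W^{-1}$, and the general case follows by continuity. Replacing each $\bar C_i$ in turn by its mean $(1-am/p)I$ gives $G\preceq(1+Na)^{-1}I$. This proves the bounds on $H$.

*Fluctuations of $Q_i$.* The Woodbury formula gives

$$
0\preceq Q_i-Q\preceq Q_iK_iQ_i,\qquad 0\preceq Q_{ij}-Q_i\preceq Q_{ij}K_jQ_{ij}.
$$

The first relation implies $\|\mathbb EQ_i-G\|\le\alpha^2m/p=O(1/k)$.

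On positive semidefinite matrices, $\operatorname{tr}[(AB)^2]=\|A^{1/2}BA^{1/2}\|_F^2$ is increasing and convex in each argument separately. Apply the Efron–Stein inequality entrywise, given $K_i$. Then use monotonicity, and Jensen's inequality with (8). We obtain

$$
\begin{aligned}
\mathbb E\|K_i^{1/2}(Q_i-\mathbb EQ_i)K_i^{1/2}\|_F^2
&\le\sum_{j\ne i}\mathbb E\operatorname{tr}\big[(K_i(Q_{ij}-Q_i))^2\big]\\
&\le\alpha^8\sum_{j\ne i}\mathbb E\operatorname{tr}\big[(\Gamma_i^\top\Gamma_i\,Q_{ij}P_jQ_{ij})^2\big].
\end{aligned}
$$

The matrix $W=Q_{ij}P_jQ_{ij}$ is independent of $\Gamma_i$, with $0\preceq W\preceq I$ and $\operatorname{tr}W\le m$. Gaussian fourth moments give

$$
\mathbb E_{\Gamma_i}\operatorname{tr}[(\Gamma_i^\top\Gamma_iW)^2]=\frac{m(m+1)\operatorname{tr}W^2+m(\operatorname{tr}W)^2}{p^2}\le\frac{3m^3}{p^2}.
$$

Combining these bounds,

$$
\mathbb E\|K_i^{1/2}(Q_i-G)K_i^{1/2}\|_F^2=O(m/k).\tag{9}
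$$

*The equation.* For $W\succeq0$, let $R_i(W)=K_i^{1/2}(I+K_i^{1/2}WK_i^{1/2})^{-1}K_i^{1/2}$. Then $QK_i=Q_iR_i(Q_i)$. By the resolvent identity,

$$
\|R_i(Q_i)-R_i(G)\|_{\rm tr}\le\|K_i^{1/2}\|_F\,\|K_i^{1/2}(Q_i-G)K_i^{1/2}\|_F\,\|K_i^{1/2}\|.
$$

By (9), the right side has mean $O(m/\sqrt k)$. Moreover, $Q_i$ is independent of $R_i(G)$, and $\|R_i(G)\|_{\rm tr}\le\alpha^2m$. Summing over $i$ gives

$$
H=\sum_i\mathbb E[QK_i]=G\sum_i\mathbb ER_i(G)+\mathcal E,\qquad\|\mathcal E\|_{\rm tr}=O(p/\sqrt k).
$$

Multiply on the left by $HG^{-1}$, which has bounded norm, and take traces. We have $R_i(G)=K_i(I+GK_i)^{-1}=a\bar P_i(I-aH\bar P_i)^{-1}$. So, with $Z_i=H^{1/2}\bar P_iH^{1/2}$,

$$
\operatorname{tr}[HR_i(G)]=a\operatorname{tr}Z_i+\operatorname{tr}f(Z_i).
$$

Since $\mathbb E\operatorname{tr}Z_i=mh$, the lemma follows. ∎

### 6.5 What a description of a given rate can achieve

**Lemma 9.** *Let $\Gamma$ be an $m\times p$ matrix with independent $N(0,1/p)$ entries, where $\eta:=\sqrt{m/p}\le1/10$. Suppose $\mathcal I(\Gamma;U)\le rmp$. Suppose also that $\bar P=\mathbb E[\Gamma^\top\Gamma\mid U]$ satisfies $\bar P\preceq I$ and $\operatorname{tr}\bar P=m$ almost surely.*

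*Let $H$ be deterministic with $0\prec h_0I\preceq H\preceq I$. Put $h=p^{-1}\operatorname{tr}H$ and $h_g=(\det H)^{1/p}$. Then*

$$
\frac1m\mathbb E\operatorname{tr}f(H^{1/2}\bar PH^{1/2})\le ah\,\Phi_{ah}\Big(r+\frac12\log_2\frac h{h_g}\Big)+O\Big(\eta\ln\frac1\eta\Big).
$$

*The implied constant is uniform when $1-a$ and $h_0$ are bounded away from zero.*

*Proof.* Extend $f$ from $[0,1]$ by zero on the left and by its tangent line on the right. The extension is convex and Lipschitz.

*Step 1: passing to an $m\times m$ matrix.* Let $Z=H^{1/2}\bar PH^{1/2}$ and $d=\lceil m/\eta\rceil$. Let the columns of $V$ be $d$ leading orthonormal eigenvectors of $Z$, chosen as functions of $U$. The other eigenvalues are at most $\eta$ and sum to at most $m$. They contribute $O(\eta m)$ to $\operatorname{tr}f(Z)$.

Put $\Xi=\Gamma H^{1/2}$ and $\Sigma=\Xi(I-VV^\top)\Xi^\top$. By Jensen's inequality and $f(0)=0$,

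$$
\mathbb E\operatorname{tr}f(V^\top ZV)\le\mathbb E\operatorname{tr}f(V^\top\Xi^\top\Xi V)=\mathbb E\operatorname{tr}f(\Xi\Xi^\top-\Sigma).
$$

Let $\sigma_1,\dots,\sigma_m$ be the eigenvalues of $\Sigma$. We have $\mathbb E\|\Xi\Xi^\top-hI\|_F^2\le2m\eta^2$ and $\Sigma\preceq\Xi\Xi^\top$. With the Hoffman–Wielandt inequality, these give

$$
\mathbb E\operatorname{tr}f(Z)\le\mathbb E\sum_jf(h-\sigma_j-\eta)+O(\eta m),\qquad \mathbb E\sum_j(\sigma_j-h)_+=O(\eta m).\tag{10}
$$

*Step 2: an entropy bound.* Write $\operatorname{Ent}$ for differential entropy in nats, and $\xi_j$ for the rows of $\Xi$. The chain rule gives

$$
\sum_j\operatorname{Ent}(\xi_j\mid U,\xi_{<j})\ge\frac{mp}2\ln\frac{2\pi eh_g}p-rmp\ln2.\tag{11}
$$

Given $(U,\xi_{<j})$, choose a subspace of dimension $D=d+m\le3\eta p$ containing the columns of $V$ and the earlier rows. Let $\rho_j$ be the squared distance from $\xi_j$ to it.

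The integer $\lfloor\rho_j/\eta\rfloor$ has mean at most $1/\eta$, so its Shannon entropy is $O(\ln(1/\eta))$. Condition on it as well. Apply Gaussian maximum entropy separately to the components of $\xi_j$ in the subspace and orthogonal to it. Since $\mathbb E\|\xi_j\|^2\le1$, we get

$$
\begin{aligned}
\operatorname{Ent}(\xi_j\mid U,\xi_{<j})
&\le O\Big(\ln\frac1\eta\Big)+\frac D2\ln\frac{2\pi e}D+\frac{p-D}2\,\mathbb E\ln\frac{2\pi e(\rho_j+\eta)}{p-D}\\
&\le\frac p2\Big[\ln\frac{2\pi e}p+\mathbb E\ln(\rho_j+\eta)+O\Big(\eta\ln\frac1\eta\Big)\Big].
\end{aligned}
$$

The matrix $\Sigma+\eta I$ is the Gram matrix of the vectors $((I-VV^\top)\xi_j,\sqrt\eta\,e_j)\in\mathbb R^{p+m}$, where the $e_j$ are coordinate vectors. The $j$-th of these has squared distance at least $\rho_j+\eta$ from the span of its predecessors. Hence $\prod_j(\rho_j+\eta)\le\prod_j(\sigma_j+\eta)$. Comparing with (11),

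$$
\frac1m\mathbb E\sum_j\frac12\log_2\frac h{\sigma_j+\eta}\le r+\frac12\log_2\frac h{h_g}+O\Big(\eta\ln\frac1\eta\Big).\tag{12}
$$

*Step 3: the concave envelope.* Let $r_j$ be the positive part of $\frac12\log_2[h/(\sigma_j+\eta)]$. By the second bound in (10), inequality (12) remains true with the summands replaced by $r_j$. Moreover,

$$
f(h-\sigma_j-\eta)=f(h\theta_{r_j})=ah\,F_{ah}(r_j)\le ah\,\Phi_{ah}(r_j).
$$

Insert this in (10). The function $\Phi_{ah}$ is concave, increasing and Lipschitz by Proposition 4, so Jensen's inequality finishes the proof. ∎

### 6.6 Proof of Theorem 3

The upper bounds follow from Theorem 6. For the lower bounds, first fix $k$ and suppose $n_i/n\to1/k$. Adding $o(n)$ samples, we may assume that every machine has $m$ samples. We may also assume that $k$ is large in terms of $\gamma$, since $c_1$ can be increased. Thus $\eta=\sqrt{m/p}$ is of order $k^{-1/2}$ and at most $1/10$.

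*Step 1: orthonormal designs.* Let $t=1+2\eta$. Suppose machine $i$ holds uniform orthonormal rows $O_i$ and outcomes $Y_i'=O_i\beta+(t\alpha)^{-1}\varepsilon_i$. It draws $A_i$ as in Section 6.4. The standard Gaussian norm bound gives $\mathbb P(\|A_i\|>t)\le e^{-m/2}$. If $\|A_i\|\le t$, the machine forms

$$
X_i=A_iO_i,\qquad Y_i=A_iY_i'+\alpha^{-1}(I-A_i^2/t^2)^{1/2}\varepsilon_i',
$$

with fresh standard Gaussian noise $\varepsilon_i'$. This reproduces the original model on that event. Otherwise the machine reports failure with one extra bit, and the center outputs zero.

Any protocol can thus be simulated with orthonormal designs and parameter $t\alpha$, at an extra risk of $o(1)$. Replacing $\alpha$ by $t\alpha$ changes $q$ by $O(k^{-1/2})$. It is therefore enough to treat orthonormal designs, and we write $\alpha$ for their parameter.

*Step 2: combining the lemmas.* By Theorem 2, a protocol has risk at least $1-h-o(1)$, where $h$ is defined as in Section 6.4 for some descriptions. These satisfy $\mathcal I(X_i;U_i)\le r_imp$, where the average of the $r_i$ is at most $b+o(1)$.

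Write $\langle\cdot\rangle$ for the average over the eigenvalues $x$ of $H$, and put $\delta_k=k^{-1/2}\ln k$. Apply Lemmas 8 and 9, then the concavity and the Lipschitz bound of $\Phi_{ah}$. For large $p$,

$$
\Big\langle\frac{x^2}{1-x}\Big\rangle\le Nah\,[1+\Phi_{ah}(b)]+\frac{Nah}{1-ah}\ln\frac h{h_g}+O(\delta_k).\tag{13}
$$

*Step 3: anisotropy does not help.* Let $v=\langle(x-h)^2\rangle$, and recall that $h_0\le x<1$. The left side of (13) satisfies

$$
\Big\langle\frac{x^2}{1-x}\Big\rangle=\frac{h^2}{1-h}+\Big\langle\frac{(x-h)^2}{(1-h)^2(1-x)}\Big\rangle\ge\frac{h^2}{1-h}+\frac v{(1-h)^2(1-h_0)}.\tag{14}
$$

For $u>0$, we have $u-1-\ln u\le(u-1)^2/(2\min\{u,1\})$. Averaging this at $u=x/h$ gives $\ln(h/h_g)\le v/(2hh_0)$. Since $Na=h_0/(1-h_0)$,

$$
\frac{Nah}{1-ah}\ln\frac h{h_g}\le\frac v{2(1-h)(1-h_0)}.
$$

This is at most half of the last term in (14). Therefore

$$
\frac{h^2}{1-h}\le Nah\,[1+\Phi_{ah}(b)]+O(\delta_k).
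$$

Since $N\to1/\gamma$ and $h\ge h_0$, this says that $\Psi(h)\ge1-O(\delta_k)$, for the function $\Psi$ of Section 6.7. We have $\Psi(q)=1$, so (15) gives $h\le q+O(\delta_k)$. This proves part 2.

*Step 4: a growing number of machines.* Suppose $\max_in_i=o(n)$, and fix $k_0$. Assign the machines one at a time to the currently smallest of $k_0$ groups. Each group receives $(1+o(1))n/k_0$ samples. Any protocol is also a protocol for these $k_0$ merged machines, with the same total length. Apply part 2 and let $k_0\to\infty$. ∎

### 6.7 Proof of Proposition 4

With $\theta=\theta_r$,

$$
F_c'(r)=\ln4\cdot\frac{(1-\theta)\,c\theta(2-c\theta)}{(1-c\theta)^2}\le\frac{\ln4}{1-c}.
$$

Logarithmic differentiation shows that $F_c''$ has the sign of $2-4\theta+3c\theta^2-c^2\theta^3$. This polynomial has derivative $-1-3(1-c\theta)^2<0$. It equals $2$ at $\theta=0$ and $-(1-c)(2-c)$ at $\theta=1$. So $F_c$ is first strictly convex and then strictly concave.

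It follows that $rF_c'(r)-F_c(r)$ rises from zero and then decreases to $-F_c(\infty)<0$. It has a unique positive zero $r_*(c)$, which lies in the concave range. The ratio $F_c(r)/r$ increases before that point and decreases after it. Hence $\Phi_c$ is the tangent line through the origin on $[0,r_*(c)]$, and equals $F_c$ afterwards. This proves part 2 and the first two claims of part 1.

The same argument applies to $\theta_r^2=\lim_{c\to0}F_c(r)/c$, and shows that $r_0$ is the unique maximizer of $\theta_r^2/r$. The convergence $F_c(r)/(cr)\to\theta_r^2/r$ is uniform, so $r_*(c)\to r_0$. For $c<c'$, the ratio $F_{c'}/F_c$ increases in $r$, so $r_*(c')\ge r_*(c)$.

For part 3, write (1) as $\Psi(q)=1$, where

$$
\Psi(h)=\frac a\gamma\cdot\frac{1-h}h\,[1+\Phi_{ah}(b)]=\max_{r\ge b}\Psi_r(h),\qquad
\Psi_r(h)=\frac a\gamma\Big[\frac{1-h}h+\frac br\cdot\frac{a\theta_r^2(1-h)}{1-ah\theta_r}\Big].
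$$

Both terms of $\Psi_r$ decrease in $h$, and $(1-h)/h$ has slope at most $-1$. Thus

$$
\Psi(h)-\Psi(h')\ge\frac a\gamma(h'-h)\qquad\text{for }0<h<h'\le1.\tag{15}
$$

The function $\Psi$ is continuous, with $\Psi(0+)=\infty$ and $\Psi(1)=0$. So the root exists and is unique, and the same holds for each $\Psi_r$.

The root is at least $a/(a+\gamma)$. Also $\partial_cF_c\le(1-c)^{-2}$, so $\Psi$ is locally Lipschitz in $a$ near the root, uniformly in $b$. By (15), the same is true of $q$. Strict monotonicity of $q$ in $b$ follows from that of $\Phi_c$.

For part 4, pass to the limit in (1), using $\Phi_c(0)=0$ and $1+\Phi_c(\infty)=1/(1-c)$. As $\gamma\to0$, we have $q\to1$, so $1-q\sim\gamma/(a[1+\Phi_a(b)])$. Likewise $1-q_\infty\sim\gamma(1-a)/a$. Dividing gives the last claim. ∎

### 6.8 Proof of Theorem 5

For the lower bound in part 1, take a protocol with maximal risk $R$ on the ball, and project its output onto the ball. Under the prior $N(0,sI)$ with $s<1$, its Bayes risk is at most $R+o(1)$. After rescaling, this is model (2) with signal-to-noise ratio $s\alpha^2$. Theorem 3 gives $\liminf R\ge s(1-q(s\alpha^2))$. Let $s\uparrow1$.

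For the upper bound, use Algorithm 1 with the optimal $r$. Before rounding, its output is $WY$, where $W$ is a function of $(X,\tilde X)$. The law of this pair is invariant under a common rotation of the features. So $\mathbb E[(WX-I)^\top(WX-I)]$ is a multiple of $I$, and the risk is a nondecreasing affine function of $\|\beta\|^2$. Its maximum on the ball equals the Bayes risk. The rounding bounds in Section 6.9 are uniform on the ball.

For part 2, Steps 1 and 2 of Section 6.9 use only concentration of the row norms and moment bounds for $\|X\|$ and $\|Y_i\|$. These hold for sub-Gaussian entries. The remaining risk is

$$
p^{-1}\mathbb E\big[\|WX-I\|_F^2+\alpha^{-2}\|W\|_F^2\big],
$$

with $W$ computed from the matrix $\hat X$ defined there. The operator norms are bounded outside an exponentially unlikely event, so the inverse in $W$ can be approximated by a polynomial.

We are left with normalized traces of polynomials in $X$, an independent Gaussian matrix, their transposes and a coordinate projection. View the two random matrices as blocks of independent Wigner matrices. Such matrices, when all moments are bounded, are asymptotically free semicircular variables, free from the deterministic projections (Anderson, Guionnet and Zeitouni, 2010, Theorem 5.4.5). The limit is therefore the same as for Gaussian $X$. ∎

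### 6.9 Proof of Theorem 6

*Step 1: replacing the quantizer by Gaussian noise.* Let $t_j$ be the cosine of the angle between $x_j$ and $u_j$. A uniform unit vector has first coordinate above a fixed $t\in(0,1)$ with probability $(1-t^2)^{p/2+o(p)}$. The codebook has $(1-\theta)^{-p/2+o(p)}$ elements. Hence each fixed deviation of $t_j$ from $\sqrt\theta$ has exponentially small probability.

By rotational invariance of the codebook, we may write

$$
u_j=t_j\frac{x_j}{\|x_j\|}+\sqrt{1-t_j^2}\,\frac{z_j^\perp}{\|z_j^\perp\|}.
$$

Here the $z_j\sim N(0,I/p)$ are independent of each other, of the data and of the $t_j$. The vector $z_j^\perp$ is the part of $z_j$ orthogonal to $x_j$. Define

$$
\hat x_j=\theta x_j+\sqrt{\theta(1-\theta)}\,z_j\quad(j\in S),\qquad \hat x_j=0\quad(j\notin S).
$$

Then $\tilde x_j-\hat x_j$ is a combination of $x_j$ and $z_j$. Outside an exponentially unlikely event, its coefficients are below any fixed positive constant for all $j$. Also $\|\tilde X\|\le\sqrt n$ always. It follows that all moments of $\|\tilde X-\hat X\|$ tend to zero. Since $\lambda\ge1$, replacing $\tilde X$ by $\hat X$ changes the unrounded risk by $o(1)$.

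*Step 2: rounding.* We use unbiased rounding, as in Alistarh et al. (2017). Put $\delta=k/n$. Machine $i$ sends $\ell_i=\lfloor\|g_i\|\rfloor+1$. It then rounds each coordinate of $g_i$ to a neighboring multiple of $\delta\ell_i/\sqrt p$, independently and without bias. If $\ell_i>p$, it sends the zero vector instead. This has negligible effect, because all moments of $\|g_i\|/\sqrt p$ are bounded.

The rounded vector is specified by an integer point in a ball of radius $(1+1/\delta)\sqrt p$. By comparing volumes, this takes $O(p\log(1/\delta))$ bits. The total over machines is $O(np\,\delta\log(1/\delta))=o(np)$. The remaining budget therefore allows $|S|/n\to\rho:=b/r$.

The rounding errors are conditionally independent and centered, and $\mathbb E\|g_i\|^2=O(n_i)$. Their sum has mean square $O(\delta^2n)=o(p)$. So rounding does not affect the limiting risk.

*Step 3: the risk.* The residuals $e_j=x_j-\hat x_j$ are independent of $\hat X$. They have law $N(0,d_jI/p)$, with $d_j=1-\theta$ on $S$ and $d_j=1$ elsewhere. Put $\Lambda_0=\lambda I+\omega\hat X^\top\hat X$, and note that $\lambda=1+a\sum_jd_j/p$. Then

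$$
\Lambda_0(\hat\beta-\beta)=-\beta+\sum_j\zeta_j,\qquad
\zeta_j=\omega\hat x_j(y_j-\hat x_j^\top\beta)+a\Big(e_jy_j-\frac{d_j}p\beta\Big).
$$

Given $(\hat X,\beta)$, the $\zeta_j$ are independent and centered. Gaussian moments give

$$
\mathbb E[\zeta_j\zeta_j^\top\mid\hat X]=\Big[\omega^2(d_j+\alpha^{-2})+\frac{2a\omega d_j}p\Big]\hat x_j\hat x_j^\top+\frac{a^2d_j}p\Big[\|\hat x_j\|^2+d_j+\alpha^{-2}+\frac{d_j}p\Big]I .
$$

On $S$, we have $d_j+\alpha^{-2}=1/\omega$. For all $j$, we have $\|\hat x_j\|^2+d_j+\alpha^{-2}\to1/a$ in mean square. So the conditional covariance of $\Lambda_0(\hat\beta-\beta)$ differs from $\Lambda_0$ by a matrix of vanishing expected norm. The risk is thus $p^{-1}\mathbb E\operatorname{tr}\Lambda_0^{-1}+o(1)$.

By the Marchenko–Pastur theorem (Bai and Silverstein, 2010), this converges to the positive solution $g$ of

$$
\frac1g=1+\frac a\gamma(1-\rho\theta)+\frac\rho\gamma\cdot\frac{\omega\theta}{1+\omega\theta g}.
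$$

Put $q_r=1-g$. Then $\omega\theta/(1+\omega\theta g)=a\theta/(1-aq_r\theta)$, and the equation becomes (3), that is, $\Psi_r(q_r)=1$.

Finally, $\Psi_r(q)\le\Psi(q)=1$, with equality exactly when $r=\max\{b,r_*(aq)\}$. Since $\Psi_r$ is strictly decreasing, the last claim follows. ∎
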